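# Global solutions of compressible viscoelastic flows near large equilibria, with the sharp low-frequency exponent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study on $\mathbb R^n$, $n\ge2$, the system

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\qquad F_t+u\cdot\nabla F=\nabla u\,F,\\[2pt]
(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\operatorname{div}\big(2\mu D(u)+\lambda\operatorname{div}u\,I\big)+\nabla\Pi=\alpha\operatorname{div}\dfrac{FF^T}{\det F}.
\end{cases}\tag{1.1}
$$

Here $\Pi,\mu,\lambda$ are smooth functions of $\rho>0$. We assume $\mu>0$, $2\mu+\lambda>0$, $\alpha>0$ and $\alpha+\Pi'(1)>0$.

### Known results

Hu–Wang [8] and Qian–Zhang [13] proved global existence when

$$\|(\rho_0-1,F_0-I)\|_{\dot B^{n/2-1}_{2,1}\cap\dot B^{n/2}_{2,1}}+\|u_0\|_{\dot B^{n/2-1}_{2,1}}\ll1\tag{1.2}$$

and $(\rho_0,F_0)$ satisfies the "div–curl" compatibility conditions. For compatible data, Pan–Xu [11] allowed the high frequencies to lie in critical $L^p$ spaces.

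Zhu [16] removed the compatibility conditions in Sobolev spaces on $\mathbb R^3$. Pan–Xu–Zhu [12] removed them under (1.2). Zhai–Chen [15] obtained a parallel result, with decay rates, that covers the Oldroyd-B model. To my knowledge, (1.2) is the best condition in critical spaces known for incompatible data.

The use of dispersion to weaken the low-frequency norm goes back to Fang–Zhang–Zi [4] for the Navier–Stokes system and to Han–Zi [6] for viscoelastic fluids. All these results concern perturbations of the constant state. The recent papers [5, 14] treat incompressible models.

### Results

Put
$$s_2=\tfrac14,\qquad s_n=\tfrac{n-1}2\quad(n\ge3).$$
Fix $p$ and $s$, and write $\sigma=n/p$, with

$$2\le p\le4,\qquad p<2n,\qquad s>0,\qquad \tfrac n2-1\le s\le\min(s_n,\sigma).\tag{1.3}$$

The main case is $p=2$, $s=s_n$.

Let $f_k=\dot\Delta_kf$ be the dyadic blocks, with spectrum in $\frac34 2^k\le|\zeta|\le\frac83 2^k$. (The symbols $\rho_0,F_0,u_0$ always denote initial data.) Let $Y=Y_s$ and $Z=Z_s$ be the Banach spaces of $f=\sum f_k$ with norms

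$$\|f\|_Y=\sum_{k\le0}2^{ks}\|f_k\|_2+\sum_{k>0}2^{k\sigma}\|f_k\|_p,\qquad
\|f\|_Z=\sum_{k\le0}2^{ks}\|f_k\|_2+\sum_{k>0}2^{k(\sigma-1)}\|f_k\|_p .$$

Write $\mathcal B=\dot B^\sigma_{p,1}$, so that $Y\subset\mathcal B\subset L^\infty$. A solution is *strong* if, on bounded time intervals, $\rho$ and $\det F$ have positive lower bounds and
$$(\rho-1,F-I)\in C_t\mathcal B,\qquad u\in C_t(\mathcal B+\dot B^{\sigma-1}_{p,1}),\qquad \nabla u\in L^1_t\mathcal B.$$

Set $P(\rho)=\Pi(\rho)-\Pi(1)+\alpha$.

**Definition.** Let $(\rho_*-1,F_*-I)\in\dot B^s_{2,1}\cap\dot B^{n/2}_{2,1}$ with $\rho_*>0$ and $\det F_*>0$, and put $B_*=F_*F_*^T/\det F_*$. The pair is a *stable equilibrium* if

$$\nabla\Pi(\rho_*)=\alpha\operatorname{div}B_*\tag{1.4}$$

and the two symmetric tensors
$$A_*H=\mu(\rho_*)(H+H^T)+\lambda(\rho_*)(\operatorname{tr}H)I,$$
$$C_*H=\alpha HB_*+P(\rho_*)H^T+\big(\rho_*\Pi'(\rho_*)-P(\rho_*)\big)(\operatorname{tr}H)I$$
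are coercive. A tensor $C$ is *coercive* if $\int C\nabla\phi:\nabla\phi\gtrsim\|\nabla\phi\|_2^2$ for all test fields $\phi$.

These two forms are the viscous dissipation and the second variation of the potential energy. For constant viscosities, $A_*$ is always coercive. The state $(1,I)$ is a stable equilibrium.

**Theorem 1.** *Assume (1.3), and let $(\rho_*,F_*)$ be a stable equilibrium of any size. There are $\delta_0,M>0$ such that, if*
$$\delta:=\|(\rho_0-\rho_*,F_0-F_*)\|_Y+\|u_0\|_Z<\delta_0,$$
*then (1.1) has a unique global strong solution. No compatibility condition is required. Let $X$ be the flow of $u$ and $v=u\circ X$. Then:*

1. *We have*
$$\sup_{t\ge0}\Big(\|(\rho,F)\circ X-(\rho_*,F_*)\|_Y+\|\nabla X-I\|_Y+\|v\|_Z\Big)+\|\nabla v\|_{(L^1+L^2)(\mathbb R_+;Y)}\le M\delta .$$
2. *There are a diffeomorphism $X_\infty$ and a solution $(\rho_\infty,F_\infty)$ of (1.4) such that, as $t\to\infty$, $v\to0$ in $Z$ and $(\rho,F)\circ X-(\rho_\infty,F_\infty)\circ X_\infty\to0$ in $Y$.*
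3. *The map $\Phi:(\rho_0-\rho_*,F_0-F_*,u_0)\mapsto v\in L^\infty(\mathbb R_+;Z)$ is $C^\infty$.*
4. *If $p=2$ and $(\rho_*,F_*)=(1,I)$, then also $\sup_t\big(\|(\rho-1,F-I)\|_Y+\|u\|_Z\big)\le M\delta$.*

**Theorem 2.** *Let $p=2$, $s=s_n$ and $(\rho_*,F_*)=(1,I)$. If $n=2$, assume $\Pi''(1)+2\Pi'(1)\ne0$, which holds for every $\gamma$-law. For $s_n<s'\le n/2$, the bilinear map $D^2\Phi(0)$ is unbounded from $(Y_{s'}\times Z_{s'})^2$ to $L^\infty(\mathbb R_+;Z_{s'})$. Hence Theorem 1, with part 3, is false for these exponents.*

### What is new

**Large density and deformation.** The quantities $\rho_0-1$ and $F_0-I$ need not be small, even in $L^\infty$. For example, let $n\ge3$, let the viscosities be constant, and let $\Pi$ be convex and nondecreasing. Take *any* $\rho_*\ge1$ with $\rho_*-1\in\dot B^s_{2,1}\cap\dot B^{n/2}_{2,1}$, and put $F_*=(\alpha/P(\rho_*))^{1/(n-2)}I$. Then $\alpha B_*=P(\rho_*)I$, so (1.4) holds.

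Let $H^\circ$ be the trace-free symmetric part of $H$. Since $\rho_*\Pi'\ge P-\alpha\ge0$,
$$C_*H:H=2P|H^\circ|^2+\big(\rho_*\Pi'-(1-\tfrac2n)P\big)(\operatorname{tr}H)^2\ge\alpha\big(2|H^\circ|^2-(1-\tfrac2n)(\operatorname{tr}H)^2\big).$$
For $H=\nabla\phi$ the right side integrates to $\alpha\|\nabla\phi\|_2^2$. So all these equilibria are stable.

**The sharp low-frequency exponent.** The exponent $n/2-1$ in (1.2) is raised to $s_n$, endpoint included. For data $(\rho_0-1,F_0-I,u_0)=\theta\,\phi(\varepsilon x)$ with $\phi$ Schwartz and $\varepsilon\ll1$, condition (1.2) requires $\theta\ll\varepsilon$. Theorem 1 requires only $\theta\ll\varepsilon^{1/2}$ if $n\ge3$, and $\theta\ll\varepsilon^{3/4}$ if $n=2$. Thus $u_0$ can be arbitrarily large even in $\dot B^{-1}_{\infty,\infty}$.

**Two points left in [12].** Theorem 1 gives the $L^p$ theory suggested in [12, Remark 1.3], for all $2\le p\le\min(4,\frac{2n}{n-2})$ with $p<2n$. Part 4 has no loss of low-frequency regularity for $F$; compare [12, Remark 1.1].

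Theorem 2 concerns smooth dependence and does not assert blow-up. In our larger class, the global $L^1_t$ bound on $\nabla u$ in [12] is replaced by an $L^1_t+L^2_t$ bound. Under (1.2) the two solutions coincide.

The proof uses Lagrangian coordinates as in Danchin [2]. There the incompatible part of the data becomes a time-independent coefficient. Bilinear wave estimates control its interaction with elastic waves (Section 3), and local energy decay allows it to be large (Section 4).

## 2. Preliminaries

Standard facts on Besov spaces are taken from [1]. Write $f^\ell=\sum_{k\le0}f_k$ and $f^h=f-f^\ell$.

Let $N=L^1(\mathbb R_+)+L^2(\mathbb R_+)$. For $T\in\{N,L^\infty\}$, the norms $TY$, $TZ$, $T\mathcal B$, and so on are of Chemin–Lerner type: the time norm is taken on each block before summing. Convolution with an $L^1$ function is bounded on $N$. Integration over unit intervals shows that, for Banach-valued $g$ with $g,g_t\in N$,

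$$\sup_t\|g(t)\|\lesssim\|g\|_N+\|g_t\|_N,\qquad g(t)\to0\quad(t\to\infty).\tag{2.1}$$

Define $r$ by $1/r=1/2-1/p$. By (1.3), $r\ge p$ and $r\ge n$.

Suppose $f$ has only blocks of index $\le-5$. Then the only nonzero block of $fg^h$ of index $\le0$ is

$$\dot\Delta_0(fg_1)=f\dot\Delta_0g_1+[\dot\Delta_0,f]g_1,\qquad\text{where}\quad\|[\dot\Delta_0,f]g_1\|_2\lesssim\|\nabla f\|_r\|g_1\|_p .\tag{2.2}$$

Note that $\|\dot\Delta_0g_1\|_2\lesssim\|\dot\Delta_0g\|_2$. A similar commutator is used in [3].

**Lemma 3.** *For $V\in\{Y,Z\}$ we have $\|fg\|_V\lesssim\|f\|_{\mathcal B}\|g\|_V$ and $\|fg\|_{TV}\lesssim\|f\|_{L^\infty\mathcal B}\|g\|_{TV}$.*

*Proof.* Since $2\le p<2n$, $\mathcal B$ multiplies $\mathcal B$ and $\dot B^{\sigma-1}_{p,1}$. As $g^\ell\in\mathcal B$, this controls the high blocks of $fg$.

For the low blocks, first take $k\le0$. The product $(\sum_{j\le k}f_j)g_k$ has spectrum in $|\zeta|\lesssim2^k$. Since $s>0$, its $\dot B^s_{2,1}$ norm is $\lesssim\|f\|_{\mathcal B}2^{ks}\|g_k\|_2$. For $j>k$, since $s\le\sigma$,
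$$\|f_jg_k\|_{\dot B^s_{2,1}}\lesssim2^{js}\|f_j\|_p\|g_k\|_r\lesssim2^{js+k\sigma}\|f_j\|_p\|g_k\|_2\le2^{j\sigma}\|f_j\|_p\,2^{ks}\|g_k\|_2 .$$

Now take $k>0$. Terms with $j>-5$ contribute to low blocks only if $|j-k|\lesssim1$. They are summable in $L^{p/2}$ because $2\sigma-1>0$, and Bernstein's inequality applies because $p/2\le2$. For $j\le-5$, use (2.2) and $\|\nabla f_j\|_r\lesssim2^{j(1-n/r)}2^{j\sigma}\|f_j\|_p$.

All these estimates are blockwise, so they also hold with time norms. ∎

Let $\Psi$ be smooth near the closure of the range of some $f^*\in Y$. Then $f\mapsto\Psi(f)-\Psi(0)$ is a $C^\infty$ map near $f^*$, both in $Y$ and in $L^\infty Y$. This follows from Taylor's formula, Lemma 3 and the usual composition estimate in $\mathcal B$.

### Lagrangian form

We use the following facts on changes of variables; see [2, Appendix]. If $X$ is bi-Lipschitz and $\nabla X-I\in\mathcal B$, then composition with $X^{\pm1}$ is bounded on $\dot B^\tau_{p,1}$ for $0<\tau\le\sigma$ and for $\tau=\sigma-1$. The flow of a field $u\in L^1_tL^\infty$ with $\nabla u\in L^1_t\mathcal B$ is of this kind.

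Put $q=(\rho_0-1,F_0-I)$, $E=\nabla X-I$ and $J=\det(I+E)$. Then

$$\rho\circ X=\rho_0/J,\qquad F\circ X=(I+E)F_0 .\tag{2.3}$$

By the Piola identity, (1.1) is equivalent to

$$E_t=\nabla v,\qquad\rho_0v_t=\operatorname{div}\big(S(q,E)+A(q,E)\nabla v\big),\qquad(E,v)|_{t=0}=(0,u_0).\tag{2.4}$$

Here, with $\tilde H=H(I+E)^{-1}$,
$$S(q,E)=\alpha(I+E)\frac{F_0F_0^T}{\det F_0}-P(\rho_0/J)\operatorname{cof}(I+E),$$
$$A(q,E)H=\big(\mu(\rho_0/J)(\tilde H+\tilde H^T)+\lambda(\rho_0/J)(\operatorname{tr}\tilde H)I\big)\operatorname{cof}(I+E).$$

For $q_*=(\rho_*-1,F_*-I)$ we have
$$\operatorname{div}S(q_*,0)=0,\qquad \partial_ES(q_*,0)=C_*,\qquad A(q_*,0)=A_*.$$

Let $\bar C=\partial_ES(0,0)$ and $\bar A=A(0,0)$. The operators $\operatorname{div}\bar C\nabla$ and $\operatorname{div}\bar A\nabla$ act as $\omega^2\Delta$ and $\nu\Delta$, where

- $(\omega^2,\nu)=(\alpha,\mu(1))$ on solenoidal fields;
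- $(\omega^2,\nu)=(\alpha+\Pi'(1),\,2\mu(1)+\lambda(1))$ on potential fields.

## 3. Constant coefficients

An *atom of index $j\le0$* is a function
$$\mathsf w(t)=\mathbf 1_{t>t_0}\,e^{-4^j(t-t_0)/2}e^{\pm i\omega(t-t_0)|D|}\phi ,$$
where $t_0\ge0$, $\omega$ is one of the two speeds, $\|\phi\|_2\le1$, and $\phi$ has spectrum in the $j$-th annulus.

**Lemma 4.** *Let $\mathsf w$ be an atom of index $j$, and let $c=c(y)$ be independent of time.*

*(i) $\|c\,\mathsf w\|_{L^2_tL^b}\lesssim2^{js_n}\|c\|_b$ for $2\le b<\infty$.*

*(ii) If $c$ has spectrum in $|\zeta|\lesssim2^k$, then $\|c\,\mathsf w\|_{L^2_tL^2}\lesssim2^{k(n-1)/2}\|c\|_2$.*

*(iii) If $\mathsf w'$ is an atom of index $k\ge j$, then $\|\mathsf w\mathsf w'\|_{L^2_tL^2}\lesssim2^{js_n}$.*

*Proof.* For (ii), split $\phi=\sum\phi_Q$ over frequency cubes $Q$ of side $2^k$. The functions $c\,\mathsf w_Q$ are almost orthogonal. Each sphere meets $Q$ in area $\lesssim2^{k(n-1)}$. Polar coordinates, Plancherel's theorem in $t$ and Cauchy–Schwarz on spheres therefore give
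$$\sup_y\|\mathsf w_Q(\cdot,y)\|_{L^2_t}\lesssim2^{k(n-1)/2}\|\phi_Q\|_2.$$
Square-summing proves (ii).

Suppose $n\ne3$. The Strichartz estimates [9] bound $e^{it|D|}\phi$ by $2^{j(n-1)/2}$ in $L^2_tL^\infty$ if $n\ge4$, and by $2^{3j/4}$ in $L^4_tL^\infty$ if $n=2$. The damping factor has $L^4_t$ norm $\lesssim2^{-j/2}$. In both cases $\|\mathsf w\|_{L^2_tL^\infty}\lesssim2^{js_n}$, which gives (i) and (iii).

Suppose $n=3$. The $L^2_tL^\infty$ estimate fails here, and we prove (i) and (iii) directly for undamped waves.

For (i), rescale to $j=0$ and $\omega=1$, and let $\mathfrak m$ be the probability measure $|c|^bdy/\|c\|_b^b$. We must bound the wave propagator from $L^2$ to $L^2_tL^b(\mathfrak m)$. The unit-frequency wave kernel satisfies $|K(t,y)|\lesssim\langle t\rangle^{-1}\langle|t|-|y|\rangle^{-2}$. By $TT^*$, Young and Hölder, the squared operator norm is at most
$$\int\|K(t,y-y')\|_{L^b(\mathfrak m\otimes\mathfrak m)}dt\lesssim\|\langle t\rangle^{-1}\|_{L^{b'}}\Big(\iiint\langle|t|-|y-y'|\rangle^{-2b}dt\,d\mathfrak m\,d\mathfrak m\Big)^{1/b}\lesssim1 .$$

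For (iii) with $k\le j+3$, use the Strichartz estimate $\|e^{it|D|}\phi\|_{L^4_{t,y}}\lesssim2^{j/2}$. For $k\ge j+4$ we argue as Klainerman–Machedon [10]. By Plancherel and Cauchy–Schwarz,
$$\|\mathsf w\mathsf w'\|_{L^2_tL^2}^2\lesssim\sup_{\tau,\ |\zeta|\sim2^k}\int_{|\eta|\sim2^j}\delta\big(\tau\mp\omega|\eta|\mp\omega'|\zeta-\eta|\big)\,d\eta ,$$
where the two signs are independent. In the variables $r_1=|\eta|$, $r_2=|\zeta-\eta|$ we have $d\eta=2\pi r_1r_2|\zeta|^{-1}dr_1dr_2$, and $r_2\sim|\zeta|$. Integrating first in $r_2$ bounds the integral by a constant times $4^j$. ∎

Let $\mathcal F$ be the Banach space of pairs $\mathfrak f=(G,h)$ with norm
$$\|\mathfrak f\|=\|G\|_{NY}+\|h\|_{NY}+\|h_t\|_{NZ}.$$
Let $d\in Y\times Z$ have a gradient as its first component. Denote by $\mathcal S(d,\mathfrak f)=(e,v)$ the solution, constructed block by block, of

$$e_t=\nabla v,\qquad v_t-\operatorname{div}(\bar Ce+\bar A\nabla v)=\operatorname{div}G+h_t,\qquad(e,v)|_{t=0}=d .\tag{3.1}$$

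**Proposition 5.** *Let $\mathcal D=\|d\|_{Y\times Z}+\|\mathfrak f\|$. Then $(e,v)$ is continuous in $Y\times Z$, tends to $0$ as $t\to\infty$, and satisfies:*

*(a) $\|e\|_{L^\infty Y}+\|v\|_{L^\infty Z}+\|\nabla v\|_{NY}+\|v_t\|_{NZ}\lesssim\mathcal D$.*

*(b) $\|c\,e\|_{NY}+\|c\,v\|_{NY}\lesssim\|c\|_Y\mathcal D$ for time-independent $c$.*

*(c) $\|e\otimes e'\|_{NY}\lesssim\mathcal D\mathcal D'$ for any second solution $(e',v')$.*

*Proof.* **High frequencies.** For later use we allow any constant $\rho>0$ and any constant symmetric coercive $A,C$. Suppose
$$\rho\xi_{tt}-\operatorname{div}(C\nabla\xi+A\nabla\xi_t)=f,$$
with spectra in the $k$-th annulus, $k>0$. We claim that, locally uniformly in the coefficients,

$$\|\xi_{tt}\|_{NL^p}+4^k\|(\xi,\xi_t)\|_{NL^p}\lesssim4^k\|\xi(0)\|_p+\|\xi_t(0)\|_p+\|f\|_{NL^p}.\tag{3.2}$$

We may take $\rho=1$. Let $\mathsf A,\mathsf C$ be the positive definite symbols of $-\operatorname{div}A\nabla$ and $-\operatorname{div}C\nabla$. Then $\mathsf M=\mathsf A^{-1}\mathsf C$ has degree zero and positive eigenvalues. The effective velocity $w=\xi_t+\mathsf M\xi$ (compare Haspot [7]) satisfies
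$$\xi_t+\mathsf M\xi=w,\qquad w_t+\mathsf Aw=f+\mathsf Mw-\mathsf M^2\xi .$$

Differentiating the symbols shows that, on the annulus, $e^{-t\mathsf M}$ and $e^{-t\mathsf A}$ have kernels with $L^1$ norms $\lesssim e^{-\kappa t}$ and $\lesssim e^{-\kappa4^kt}$, for some $\kappa>0$. Hence, first on finite time intervals,
$$\|\xi\|_{NL^p}\lesssim\|\xi(0)\|_p+\|w\|_{NL^p},\qquad4^k\|w\|_{NL^p}\lesssim\|w(0)\|_p+\|(f,w,\xi)\|_{NL^p}.$$
For large $k$, absorption gives (3.2).

For the finitely many remaining $k$, each eigenvalue of the symbol of the system for $(\xi,\xi_t)$ solves an equation $z^2+\mathsf az+\mathsf c=0$ with $\mathsf a,\mathsf c>0$. So the symbol of the propagator and its derivatives decay exponentially, and (3.2) follows again.

Applying (3.2) with $\nabla\xi=e_k$, $\xi_t=v_k$, and using (2.1), we obtain the high-frequency part of (a). We also obtain the $NY$ bound for the high blocks of $e$ and $v$.

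**Low frequencies.** For $j\le0$ put $\mathcal D_j=\|d_j\|_2+\|(G_j,h_j,\partial_th_j)\|_{NL^2}$, so that $\sum_{j\le0}2^{js}\mathcal D_j\lesssim\mathcal D$. Let $m=v-h$ and $e_j=\nabla\xi_j$. On each Helmholtz component, $U=(\omega|D|\xi_j,m_j)$ solves
$$U_t=\begin{pmatrix}0&\omega|D|\\-\omega|D|&-\nu|D|^2\end{pmatrix}U+g,\qquad\|U(0)\|_2+2^{-j}\|g\|_{NL^2}\lesssim\mathcal D_j .$$

The Lyapunov function $|\hat U|^2+\varepsilon|\zeta|\operatorname{Re}\hat U_1\cdot\overline{\hat U_2}$, with $\varepsilon$ small, shows that the propagator is $O(e^{-\kappa4^jt})$ on $L^2$. By Young's inequality,

$$\|U\|_{L^\infty_tL^2}+2^j\|U\|_{L^2_tL^2}\lesssim\mathcal D_j .\tag{3.3}$$

Together with (3.1) and (2.1), this completes (a). Continuity and decay follow from (2.1) on each block and dominated convergence.

**Domination by atoms.** By (3.3), $W=U_1\pm iU_2$ solves
$$(\partial_t\pm i\omega|D|+4^j)W=\tilde g,\qquad\|\tilde g(t)\|_2=\gamma_1(t)+\gamma_2(t),$$
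with $\gamma_i\ge0$ and $\|\gamma_1\|_{L^1}+\|\gamma_2\|_{L^2}\lesssim2^j\mathcal D_j$. Duhamel's formula reads
$$W(t)=\|W(0)\|_2\,e^{-4^jt/2}\mathsf w(t)+\int_0^te^{-4^j(t-\tau)/2}(\gamma_1+\gamma_2)(\tau)\,\mathsf w_\tau(t)\,d\tau ,$$
where $\mathsf w$ and $\mathsf w_\tau$ are atoms. By Cauchy–Schwarz, pointwise in $(t,y)$,
$$|W|^2\lesssim\|W(0)\|_2^2|\mathsf w|^2+\int_0^\infty\big(\|\gamma_1\|_{L^1}\gamma_1(\tau)+4^{-j}\gamma_2(\tau)^2\big)|\mathsf w_\tau|^2d\tau .$$
The weights have total mass $\lesssim\mathcal D_j^2$.

The same argument applies after a multiplier of degree zero, so it covers $e_j$ and $m_j$. By Minkowski's inequality in $L^{b/2}$ and Fubini's theorem, Lemma 4 holds with $e_j$ or $m_j$ in place of an atom, with an extra factor $\mathcal D_j$.

**Products.** Each of $e,v$ is the sum of a term of size $O(\mathcal D)$ in $NY$ and a term $w=\sum_{j\le-5}w^j$, where $w^j=e_j$ or $m_j$ respectively. By Lemma 3 and (a), it suffices to estimate $cw$ and $ww'$.

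If $f$ has spectrum in $|\zeta|\lesssim2^k$ with $k\le0$, then $\|f\|_{NY}\lesssim2^{ks}\|f\|_{L^2_tL^2}$. Since $s\le s_n\le\frac{n-1}2$, Lemma 4 gives, for $j,k\le0$,
$$\|c_kw^j\|_{NY}\lesssim2^{s\max(j,k)}2^{s\min(j,k)}\|c_k\|_2\mathcal D_j,\qquad\|w^jw'^k\|_{NY}\lesssim2^{s(j+k)}\mathcal D_j\mathcal D'_k .$$
Summing controls $c^\ell w$ and $ww'$.

By Lemma 4(i), $\|c_kw\|_{L^2_tL^p}\lesssim\|c_k\|_p\mathcal D$. This controls the high blocks of $c^hw$. For its single low block we use (2.2), Lemma 4(i) with $b=2$, and the bound $\|\nabla w\|_{L^2_tL^r}\lesssim\sum_{j\le0}2^{j\sigma}\mathcal D_j\lesssim\mathcal D$ from (3.3). ∎

## 4. Large coefficients

For time-independent $c=(a,A',C')\in Y$, put $\rho=1+a$, $A=\bar A+A'$, $C=\bar C+C'$, and
$$\mathcal V_c(e,v)=(C'e+A'\nabla v,\,-av),\qquad\mathcal K_c\mathfrak g=\mathcal V_c\mathcal S(0,\mathfrak g).$$
Proposition 5 and Lemma 3 give $\|\mathcal K_c\|_{\mathcal F\to\mathcal F}\lesssim\|c\|_Y$.

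If $(I-\mathcal K_c)\mathfrak g=(G,h)$ and $(e,v)=\mathcal S(0,\mathfrak g)$, then $\xi=\int_0^tv$ has zero Cauchy data and solves

$$\mathsf L\xi:=\rho\xi_{tt}-\operatorname{div}(C\nabla\xi+A\nabla\xi_t)=f,\qquad f:=\operatorname{div}G+h_t.\tag{4.1}$$

Write $\Gamma_CH=\nabla\phi$ for the solution of $-\operatorname{div}(C\nabla\phi)=\operatorname{div}H$. If $C$ is coercive, $\Gamma_C$ is bounded on $L^2$ by Lax–Milgram. The multiplier $\bar\Gamma=\Gamma_{\bar C}$ is bounded on $Y$ and on $L^b$ for $1<b<\infty$.

**Proposition 6.** *Let $c\in\dot B^s_{2,1}\cap\dot B^{n/2}_{2,1}$, with $\rho>0$ and with $A,C$ symmetric and coercive. Then $I-\mathcal K_c$ is invertible on $\mathcal F$, and $I-C'\bar\Gamma$ is invertible on $Y$.*

*Proof.* The hypotheses also hold for $\theta c$, $0\le\theta\le1$. By compactness of $[0,1]$ and the method of continuity, it suffices to show that both operators are bounded below for each such $c$. Constants may now depend on $c$.

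By density, write $c=c^0+c^1$, where $c^0=(a^0,A^0,C^0)\in C_c^\infty(\Omega)$ for an open ball $\Omega$, and $c^1=(a^1,A^1,C^1)$ is small in $Y$. Take $c^1$ so small that:

- $R=(I-\mathcal K_{c^1})^{-1}$ exists on $\mathcal F$;
- the Neumann series for $\Gamma_{\bar C+C^1}$ converges on $L^2$ and on $L^b$, where $b=\frac{2n}{n-1}$.

Let $\mathfrak f=(I-\mathcal K_c)\mathfrak g$ and $(e,v)=\mathcal S(0,\mathfrak g)$. Then

$$\mathfrak g=R\mathfrak f+R\,\mathcal V_{c^0}(e,v).\tag{4.2}$$

**Step 1: reduction to a weak local norm.** We show that, for some $\chi\in C_c^\infty$,

$$\|\mathfrak g\|\lesssim\|\mathfrak f\|+\|\chi(e,\rho v)\|_{NH^{-1}}.\tag{4.3}$$

Let $B^\tau=B^\tau_{p,1}$ be the inhomogeneous spaces. Recall that $\mathcal B$ multiplies $B^\sigma$ and $B^{\sigma-1}$. For functions supported in a fixed ball, the norms of $Y$ and $Z$ are equivalent to those of $B^\sigma$ and $B^{\sigma-1}$. Both facts persist with time norms. Put
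$$[\![\phi]\!]=\|(\phi,\phi_t)\|_{NB^{\sigma+1}}+\|\phi_{tt}\|_{NB^{\sigma-1}} .$$

Let $\mathsf L_y$ be $\mathsf L$ with its coefficients frozen at $y$. The frozen tensors are uniformly coercive, as one sees by concentrating test fields at $y$. Let $\phi$ have zero Cauchy data and $[\![\phi]\!]<\infty$. Summing (3.2), and reading the low-frequency part of $\phi_{tt}$ from the equation, we get uniformly in $y$

$$[\![\phi]\!]\lesssim\|\mathsf L_y\phi\|_{NB^{\sigma-1}}+\|(\phi,\phi_t)\|_{NL^p}.\tag{4.4}$$

For a fixed cutoff $\vartheta$, the norm $\|\vartheta(\frac{\cdot-y}{\epsilon})(c-c(y))\|_{\mathcal B}$ tends to $0$ with $\epsilon$, uniformly in $y$. Indeed, by scale invariance it is $O(\|c\|_{\mathcal B})$ in general and $O(\epsilon)$ for $c\in C_c^\infty$. So (4.4) holds with $\mathsf L$ in place of $\mathsf L_y$ whenever $\phi$ is supported in a ball of a fixed small radius.

Choose finitely many cutoffs $\chi_i$ with such supports and with $\sum\chi_i=1$ on $\Omega$. Choose $\chi'\in C_c^\infty$ equal to $1$ near their supports, a ball $\Omega'\supset\operatorname{supp}\chi'$, and $\chi\in C_c^\infty$ equal to $1$ on $\Omega'$.

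We subtract a local mean from $\xi$. Take $\psi\in C_c^\infty(\Omega)$ with $\int\rho\psi=1$, and put $\beta(t)=\int\rho\psi\xi$ and $\tilde\xi=\xi-\beta$. Testing (4.1) with $\psi$ gives
$$\|(\beta',\beta'')\|_N\lesssim\|\mathfrak f\|+\|(e,v,\nabla v)\|_{NL^2(\Omega)} .$$
Proposition 5(a),(b) and Poincaré's inequality give $[\![\chi'\tilde\xi]\!]\lesssim\|\mathfrak g\|$.

We have $\mathsf L(\chi_i\tilde\xi)=\chi_i(f-\rho\beta'')+[\mathsf L,\chi_i]\tilde\xi$. The commutator is the sum of
$$-(C\nabla\tilde\xi)\nabla\chi_i-\operatorname{div}\big(C(\tilde\xi\otimes\nabla\chi_i)\big)$$
and the same expression with $(A,\tilde\xi_t)$ in place of $(C,\tilde\xi)$. Its $NB^{\sigma-1}$ norm is $\lesssim\|\chi'(\tilde\xi,\tilde\xi_t)\|_{NB^\sigma}$. Also,
$$\|\mathcal V_{c^0}(e,v)\|\lesssim\sum_i[\![\chi_i\tilde\xi]\!]+\|(\beta',\beta'')\|_N.$$
Thus (4.2) and the local form of (4.4) give
$$\|\mathfrak g\|\lesssim\|\mathfrak f\|+\|\chi'(\tilde\xi,\tilde\xi_t)\|_{NB^{\max(\sigma,1)}}+\|(e,v)\|_{NL^2(\Omega)} .$$

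Since $\max(\sigma,1)<\sigma+1$, frequency splitting and Poincaré's inequality bound the middle term by $\varepsilon\|\mathfrak g\|+M_\varepsilon\|(e,v)\|_{NL^2(\Omega')}$ for any $\varepsilon>0$. Hence
$$\|\mathfrak g\|\lesssim\|\mathfrak f\|+\|\chi(e,\rho v)\|_{NL^2}.$$
Finally, $\|\chi(e,\rho v)\|_{NB^\sigma}\lesssim\|\mathfrak g\|$ by Proposition 5(b). For functions with fixed compact support, $\|\cdot\|_2\le\varepsilon\|\cdot\|_{B^\sigma}+M_\varepsilon\|\cdot\|_{H^{-1}}$. This proves (4.3).

**Step 2: local energy decay.** We show that

$$\|\chi(e,\rho v)\|_{NH^{-1}}\lesssim\|\mathfrak f\|.\tag{4.5}$$

Write $\mathfrak g=R\mathfrak f+\mathfrak g'$. The contribution of $R\mathfrak f$ is controlled by Proposition 5(b). Moreover,
$$(I-\mathcal K_c)\mathfrak g'=\mathcal K_{c^0}R\mathfrak f.$$
We may therefore assume that $G$ and $h$ in (4.1) are supported in $\Omega$, that $h(0)=0$, and that $\|(G,h)\|_{NL^2}+\|f\|_{NH^{-1}}\lesssim\|\mathfrak f\|$.

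In this step a hat denotes the Laplace transform in time, at a point $z$ with $\operatorname{Re}z>0$. Then $\hat\xi\in W^{1,\infty}$, $\hat e=\nabla\hat\xi$, $\hat v=z\hat\xi$, and

$$z\rho\hat v-\operatorname{div}\big((C+zA)\hat e\big)=\hat f=\operatorname{div}\hat G+z\hat h .\tag{4.6}$$

The associated form $\mathfrak b(\phi)=\int z^2\rho|\phi|^2+(C+zA)\nabla\phi:\nabla\bar\phi$ satisfies
$$\operatorname{Re}\big(\mathfrak b(\phi)/z\big)\gtrsim\operatorname{Re}z\,\|\phi\|_2^2+\|\nabla\phi\|_2^2 .$$

Put $\phi_\varepsilon=e^{-\varepsilon\langle y\rangle}\hat\xi$. Testing (4.6) with $e^{-\varepsilon\langle y\rangle}\bar\phi_\varepsilon$ produces $\mathfrak b(\phi_\varepsilon)$ up to an error $O_z(\varepsilon)\|\phi_\varepsilon\|_{H^1}^2$. So $\phi_\varepsilon$ stays bounded in $H^1$ as $\varepsilon\to0$, and $\hat\xi\in H^1$.

Let $\ell=|\mathfrak b(\hat\xi)|=|\langle\hat f,\hat\xi\rangle|$. The coercivity inequality, followed by the definition of $\mathfrak b$, gives

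$$|z|\,\|\hat e\|_2^2\lesssim\ell,\qquad\|\hat v\|_2^2\lesssim(1+|z|^{-1})\,\ell .\tag{4.7}$$

*Case $|z|\ge1$.* By (4.7), $|z|\|\hat\xi\|_{H^1}\lesssim\|\hat f\|_{H^{-1}}$. Then (4.6) gives
$$\|\hat e\|_2+\|\rho\hat v\|_{H^{-1}}\lesssim|z|^{-1}\|\hat f\|_{H^{-1}}.$$

*Case $|z|\le1$.* Fix a ball $\Omega''\supset\operatorname{supp}\chi$ and put
$$\varphi=\|(\hat G,\hat h)\|_2,\qquad W=\|(\hat e,\hat v)\|_2,\qquad\Lambda=\|(\hat e,\hat v)\|_{L^2(\Omega'')} .$$
Because the forcing is supported in $\Omega$, we have $\ell\lesssim\varphi\Lambda$. So (4.7) gives $|z|W^2\lesssim\varphi\Lambda$.

Let $H=\nabla\Delta^{-1}\big(z(\hat h-\rho\hat v)\big)$. By (4.6), $\|H\|_2\lesssim\varphi+W$. By its definition, $\|\nabla H\|_2\lesssim|z|(\varphi+W)$. Also $\nabla\hat v=z\hat e$. The Gagliardo–Nirenberg inequality $\|\phi\|_b\lesssim\|\phi\|_2^{1/2}\|\nabla\phi\|_2^{1/2}$ therefore yields
$$\|(H,\hat v)\|_b\lesssim|z|^{1/2}(\varphi+W).$$

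Equation (4.6) says that $\hat e=\Gamma_C(\hat G+zA\hat e+H)$. The resolvent identity
$$\Gamma_C=\Gamma_{\bar C+C^1}+\Gamma_C\,C^0\,\Gamma_{\bar C+C^1}$$
and the compact support of $C^0$ give $\|\Gamma_CH\|_{L^2(\Omega'')}\lesssim\|H\|_b$. Therefore
$$\Lambda\lesssim\varphi+|z|^{1/2}W\lesssim\varphi+(\varphi\Lambda)^{1/2},$$
and so $\Lambda\lesssim\varphi$.

Combining the two cases, uniformly for $\operatorname{Re}z>0$,
$$\|\chi(\hat e,\rho\hat v)\|_{H^{-1}}\lesssim\langle z\rangle^{-1}\big(\|(\hat G,\hat h)\|_2+\|\hat f\|_{H^{-1}}\big).$$
On vertical lines, transforms of functions in $N$ are bounded in $L^2+L^\infty$, and $\langle z\rangle^{-1}$ is bounded in $L^2\cap L^\infty$. Applying Plancherel's theorem and letting $\operatorname{Re}z\to0$ gives $\|\chi(e,\rho v)\|_{L^2_tH^{-1}}\lesssim\|\mathfrak f\|$. This proves (4.5). With (4.3), we obtain

$$\|\mathfrak g\|\lesssim\|(I-\mathcal K_c)\mathfrak g\|.\tag{4.8}$$

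**Step 3: the static operator.** Let $G\in Y$ have spectrum in an annulus; such $G$ are dense. Write $\bar\Gamma G=\nabla\phi$ with $\phi\in Y$. Take $0\ne\theta\in C_c^\infty(0,\infty)$, and put $\theta_\varepsilon(t)=\theta(\varepsilon t)$ and
$$\mathfrak g_\varepsilon=\big(\theta_\varepsilon G-\theta_\varepsilon'\bar A\nabla\phi,\ \theta_\varepsilon'\phi\big).$$
Then $\mathcal S(0,\mathfrak g_\varepsilon)=(\theta_\varepsilon\nabla\phi,\theta'_\varepsilon\phi)$. Since $\|(\theta_\varepsilon',\theta_\varepsilon'')\|_{L^2}\to0$,
$$(I-\mathcal K_c)\mathfrak g_\varepsilon=\big(\theta_\varepsilon(G-C'\bar\Gamma G),0\big)+o(1)\quad\text{in }\mathcal F.$$
Divide (4.8) by $\|\theta_\varepsilon\|_N\gtrsim1$ and let $\varepsilon\to0$. This gives $\|G\|_Y\lesssim\|G-C'\bar\Gamma G\|_Y$. ∎

## 5. Proof of Theorem 1

Proposition 6 applies to $c_*=(\rho_*-1,A_*-\bar A,C_*-\bar C)$.

**The final state.** For $q$ near $q_*$, consider the equation in $Y$
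$$G=S(q,\bar\Gamma G)-S(q_*,0)-\bar C\,\bar\Gamma G .$$
It is smooth in $(q,G)$ and holds at $(q_*,0)$. Its linearization in $G$ there is the invertible operator $I-(C_*-\bar C)\bar\Gamma$. The implicit function theorem gives a smooth solution $G(q)$ with $G(q_*)=0$.

Put $E_\infty=\bar\Gamma G(q)$. Since $\operatorname{div}(G+\bar C\bar\Gamma G)=0$ and $\operatorname{div}S(q_*,0)=0$,

$$\operatorname{div}S(q,E_\infty)=0,\qquad\|E_\infty\|_Y\lesssim\|q-q_*\|_Y .\tag{5.1}$$

**The evolution.** For $\mathfrak g\in\mathcal F$ let $(e,v)=\mathcal S((-E_\infty,u_0),\mathfrak g)$. Define $\mathcal N(q,u_0,\mathfrak g)=(\mathcal G,(1-\rho_0)v)$, where
$$\mathcal G=S(q,E_\infty+e)-S(q,E_\infty)-\bar Ce+\big(A(q,E_\infty+e)-\bar A\big)\nabla v .$$
By (3.1) and (5.1), if $\mathfrak g=\mathcal N(q,u_0,\mathfrak g)$ then $(E,v)=(E_\infty+e,v)$ solves (2.4).

By Taylor's formula, with a smooth function $\Psi$,
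$$\mathcal G=\big(\partial_ES(q,E_\infty)-\bar C\big)e+\Psi(q,E_\infty,e)[e\otimes e]+\big(A(q,E_\infty+e)-\bar A\big)\nabla v .$$
The terms of $\mathcal N$ are controlled as follows.

- The coefficient of $e$ in the first term is a time-independent element of $Y$, smooth in $q$. Proposition 5(b) applies.
- The second term is handled by Proposition 5(c) and Lemma 3.
- The third term is handled by Proposition 5(a) and Lemma 3.
- We have $(1-\rho_0)v\in NY$ by Proposition 5(b), and $(1-\rho_0)v_t\in NZ$ by Lemma 3.

Each term is thus a bounded multilinear expression in smooth maps. So $\mathcal N$ is a $C^\infty$ map into $\mathcal F$ near $(q_*,0,0)$. It vanishes at that point, and its derivative in $\mathfrak g$ there is $\mathcal K_{c_*}$. By Proposition 6 and the implicit function theorem, there is a fixed point $\mathfrak g(q,u_0)$, smooth in the data, with $\|\mathfrak g\|\lesssim\delta$.

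For small $\delta$ we have $\|E\|_{L^\infty_{t,y}}\le\frac12$. Hence $X=y+\int_0^tv$ is a bi-Lipschitz diffeomorphism, and so is a map $X_\infty$ with $\nabla X_\infty=I+E_\infty$. Formula (2.3) and $u=v\circ X^{-1}$ define a global strong solution. Its time continuity follows from the composition bounds and the density of test functions.

Parts 1–3 follow from Proposition 5 and (2.3). The limit state solves (1.4) by (5.1) and the Piola identity. If $p=2$, then $Y=\dot B^s_{2,1}\cap\dot B^{n/2}_{2,1}$ and $Z=\dot B^s_{2,1}+\dot B^{n/2-1}_{2,1}$. Composition with $X^{-1}$ is bounded on these spaces uniformly in $t$, which gives part 4.

**Uniqueness.** We use Danchin's estimate for the Lamé system with rough coefficients [2, §3.1]. Let $1<p<2n$, $\rho_0-1\in\mathcal B$, $\inf\rho_0>0$ and $T\le1$. If $w\in C([0,T];\dot B^{\sigma-1}_{p,1})$, $\nabla w\in L^1_T\mathcal B$ and $w(0)=0$, then
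$$\|\nabla w\|_{L^1_T\mathcal B}\lesssim_{\rho_0}\|\rho_0w_t-\operatorname{div}(A(q,0)\nabla w)\|_{L^1_T\dot B^{\sigma-1}_{p,1}} .$$

Let $v^1,v^2$ be the Lagrangian velocities of two strong solutions with the same data. By (2.4), $w=v^1-v^2$ has $w_t\in L^1_T\dot B^{\sigma-1}_{p,1}$, so the estimate applies. The expression on its right side is the divergence of
$$S(q,E^1)-S(q,E^2)+\big(A(q,E^1)-A(q,0)\big)\nabla w+\big(A(q,E^1)-A(q,E^2)\big)\nabla v^2 .$$
Since $E^i=\int_0^t\nabla v^i$, we obtain for small $T$
$$\|\nabla w\|_{L^1_T\mathcal B}\lesssim\big(T+\|(\nabla v^1,\nabla v^2)\|_{L^1_T\mathcal B}\big)\|\nabla w\|_{L^1_T\mathcal B}.$$
So $w=0$ for a short time. Restarting at the last time up to which the solutions agree gives global uniqueness. ∎

## 6. Proof of Theorem 2

Following Bourgain's method, we bound the second Picard iterate from below. Complex data are allowed, by bilinearity. Hats now denote spatial Fourier transforms, and $(\omega,\nu)$ are the constants for potential fields.

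Fix a small $\delta>0$, and then let $\varepsilon\to0$. We consider times $t\le\delta\varepsilon^{-2}$ and frequencies $\zeta=(\zeta_1,\zeta')$ with $\zeta_1\sim\varepsilon$ and $|\zeta'|\lesssim\varepsilon^{3/2}$. For these, $|\zeta|=\zeta_1+O(\varepsilon^2)$. Let $K$ solve
$$K_{tt}+\nu|\zeta|^2K_t+\omega^2|\zeta|^2K=0,\qquad K(0)=0,\quad K_t(0)=1.$$
The characteristic roots are $\pm i\omega\zeta_1+O(\varepsilon^2)$, so
$$\omega\zeta_1K=\sin(\omega\zeta_1t)+O(\delta),\qquad K_t=\cos(\omega\zeta_1t)+O(\delta).$$

Let $\mathcal P$ be a set of such frequencies, and let $\hat u_0=\mathbf 1_{\mathcal P}\,\zeta/|\zeta|$. Then $\|u_0\|_{Z_{s'}}\sim\varepsilon^{s'}|\mathcal P|^{1/2}$. The first variation $(E^{(1)},v^{(1)})$ of (2.4) in the direction $u_0$ satisfies
$$\hat E^{(1)}=\tfrac i\omega\big(\sin(\omega\zeta_1t)\,\mathbf e_1\otimes\mathbf e_1+O(\delta)\big)\mathbf 1_{\mathcal P}.$$

In both cases below, the second variation $v^{(2)}$ solves (3.1) with zero data, $h=0$ and an explicit $G$. Hence

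$$\frac{\zeta}{|\zeta|}\cdot\hat v^{(2)}(t,\zeta)=i|\zeta|\int_0^t\Big(\cos\big(\omega\zeta_1(t-\tau)\big)\hat G_{11}(\tau,\zeta)+O(\delta)|\hat G(\tau,\zeta)|\Big)d\tau .\tag{6.1}$$

We write $c_0$ for nonzero constants independent of $\varepsilon$ and $\delta$.

**Case $n\ge3$: a wave crossing a residual stress.** Let $\mathcal P$ be the ball of centre $\varepsilon\mathbf e_1$ and radius $3\varepsilon^2$. Let $\mathcal Q$ be the ball of centre $\varepsilon^2\mathbf e_2$ and radius $\varepsilon^2/2$. With $\eta^\perp=(\eta_2,-\eta_1,0,\dots,0)$, define
$$\hat\beta(\eta)=\frac{\eta^\perp\otimes\eta^\perp}{\eta_2^2}\mathbf 1_{\mathcal Q}(\eta),\qquad\phi=\frac12\Big(\beta-\frac{\operatorname{tr}\beta}{n-2}I\Big).$$
Then $\|\phi\|_{Y_{s'}}\lesssim\varepsilon^{2s'}|\mathcal Q|^{1/2}$.

The derivative of $F_0F_0^T/\det F_0$ at $I$ in the direction $\phi$ is $\beta$, and $\operatorname{div}\beta=0$. So the first variation in this direction vanishes. The mixed second variation in the directions $\phi$ and $u_0$ therefore has $G=\alpha E^{(1)}\beta$.

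For $|\zeta-\varepsilon\mathbf e_1|\le\varepsilon^2$ we have $\zeta-\mathcal Q\subset\mathcal P$. Hence $|\hat G|\lesssim|\mathcal Q|$ and $\hat G_{11}=c_0|\mathcal Q|(\sin(\omega\varepsilon\tau)+O(\delta))$. So (6.1) equals
$$c_0|\zeta||\mathcal Q|\,t\big(\sin(\omega\varepsilon t)+O(\delta)\big).$$
Choose $t\in[\frac\delta2\varepsilon^{-2},\delta\varepsilon^{-2}]$ with $\sin(\omega\varepsilon t)=1$. Then
$$\frac{\|v^{(2)}(t)\|_{Z_{s'}}}{\|\phi\|_{Y_{s'}}\|u_0\|_{Z_{s'}}}\gtrsim_\delta\varepsilon^{-1-2s'}|\mathcal Q|^{1/2}\sim\varepsilon^{n-1-2s'}\to\infty .$$

**Case $n=2$: self-interaction of a wave packet.** Let $\mathcal P=[\varepsilon,2\varepsilon]\times[-\varepsilon^{3/2},\varepsilon^{3/2}]$. The second variation in the direction $u_0$ has
$$G=\partial_E^2S(0,0)[E^{(1)},E^{(1)}]+2\big(\partial_EA(0,0)E^{(1)}\big)\nabla v^{(1)} .$$
The last term carries an extra factor $O(\varepsilon)$. Also,
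$$S_{11}(0,x\,\mathbf e_1\otimes\mathbf e_1)=\alpha(1+x)-P\big(1/(1+x)\big),$$
whose second derivative at $x=0$ is $-\Pi''(1)-2\Pi'(1)\ne0$. Therefore $|\hat G|\lesssim|\mathcal P|$ and
$$\hat G_{11}=c_0\int_{\mathcal P\cap(\zeta-\mathcal P)}\Big(\sin(\omega\eta_1\tau)\sin\big(\omega(\zeta_1-\eta_1)\tau\big)+O(\delta)\Big)d\eta .$$

Since $\eta_1\ge\varepsilon$ and $\zeta_1-\eta_1\ge\varepsilon$, the product-to-sum formulas give
$$\int_0^t\cos\big(\omega\zeta_1(t-\tau)\big)\sin(\omega\eta_1\tau)\sin\big(\omega(\zeta_1-\eta_1)\tau\big)d\tau=-\tfrac t4\cos(\omega\zeta_1t)+O(\varepsilon^{-1}).$$

Take $t=\delta\varepsilon^{-2}$. On the rectangle $[\frac52\varepsilon,\frac72\varepsilon]\times[-\varepsilon^{3/2},\varepsilon^{3/2}]$ we have $|\mathcal P\cap(\zeta-\mathcal P)|\gtrsim|\mathcal P|$. On a fixed fraction of this rectangle $|\cos(\omega\zeta_1t)|\ge\frac12$, and there (6.1) gives $|\hat v^{(2)}|\gtrsim_\delta\varepsilon^{-1}|\mathcal P|$. Hence
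$$\frac{\|v^{(2)}(t)\|_{Z_{s'}}}{\|u_0\|_{Z_{s'}}^2}\gtrsim_\delta\varepsilon^{-1-s'}|\mathcal P|^{1/2}\sim\varepsilon^{1/4-s'}\to\infty .\qquad∎$$
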